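\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}

\title{Prudent polygons and prudent walks have the same growth rate in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A lattice walk is prudent if none of its steps points at a vertex visited earlier, and it is a prudent polygon if it also ends next to its starting point. On the square lattice, prudent polygons are exponentially rare among prudent walks. We prove that this happens only in the plane: on $\Z^d,$ $d\ge3,$ the numbers of walks and of polygons of size $n$ are both $\mu^n\exp\left(O\left(n^{1-1/(3d)}\log n\right)\right),$ with the same constant $\mu.$ For $d=3$ this settles a question of Garoni, Guttmann, Jensen and Dethridge. The proof shows that, despite the infinite range of the constraint, arbitrary prudent walks can be concatenated by inserting a sublinear number of steps.
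\end{abstract}

\section{Introduction}
Two theorems from the early sixties underlie the asymptotic enumeration of self-avoiding walks (SAW) and polygons (SAP) on $\Z^d$ \cite{MaSl}. Hammersley \cite{Ham} proved that both families have the same exponential growth rate, and Hammersley and Welsh \cite{HW} bounded the correction to exponential growth by a stretched exponential. Both proofs use the fact that walks on opposite sides of a hyperplane do not interact.

This fact is lost for \emph{prudent walks} (PW) \cite{Duc,Pre,TD}. A nearest neighbour walk $\omega=(\omega_0,\ldots,\omega_n)$ on $\Z^d$ is prudent if for every $t\ge1$ the \emph{ray}
\[
\{\omega_t+r(\omega_t-\omega_{t-1}):\ r\ge0\}
\]
of its $t$th step contains none of $\omega_0,\ldots,\omega_{t-1}.$ Let $c_n$ be the number of $n$-step PWs starting at the origin, and $c_n(x)$ the number of those ending at $x.$ Subwalks of PWs are prudent, so $c_{m+n}\le c_mc_n.$ Hence the growth rate $\mu=\lim c_n^{1/n}$ exists and $c_n\ge\mu^n.$ For even $n\ge4,$ a \emph{prudent polygon} (PP) of perimeter $n$ is an $(n-1)$-step PW from the origin to one of its neighbours. We write $p_n$ for their number.

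\smallskip
On the square lattice Hammersley's theorem fails for this model. Duchi \cite{Duc} and Bousquet-M\'elou \cite{Bou} solved the classes of two-sided and three-sided PWs, which have growth rate $2.48\ldots.$ Schwerdtfeger \cite{Sch} solved the corresponding polygon classes and found the smaller rates $1.83\ldots$ and $2.02\ldots.$ Series data put the rate of unrestricted PPs near $2.10$ \cite{GGJD}. Typical planar PWs are indeed far from closed: P\'etr\'elis, Sun and Torri \cite{PST} showed that they follow a diagonal at positive speed.

All this work rests on the property that a planar PW ends on the boundary of its bounding box, which is false for $d\ge3.$ For sufficiently large $d,$ Heydenreich, Taggi and Torri \cite{HTT} obtained a Brownian scaling limit by the lace expansion. For $d=3$ the evidence has, to our knowledge, been numerical. Garoni, Guttmann, Jensen and Dethridge \cite{GGJD} (see also \cite{BFGG}) estimated $\mu\approx4.491$ and found critical exponents different from those of SAWs. They observed that their short polygon series is compatible with the same growth rate, and left open whether the two rates agree, as for SAWs, or differ, as for planar PWs.

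\smallskip
We prove that they agree for every $d\ge3.$ More precisely, with $\delta=1/(3d),$
\[
c_n=\mu^n\exp\left(O\left(n^{1-\delta}\log n\right)\right)\qquad\text{and}\qquad p_n=\mu^n\exp\left(O\left(n^{1-\delta}\log n\right)\right)\quad(n\text{ even}).
\]
So both classical theorems have prudent counterparts. We also show that $c_n(x)$ has an exponential growth rate whose logarithm is a concave function of the velocity $x/n,$ and that a random PP on the cubic lattice has diameter at least of order $\sqrt n.$

The main step is a deterministic concatenation theorem. Prudence is preserved when a walk is cut along a lattice hyperplane and the two sides are pulled apart. Such stretching is known from the enumeration of polygons \cite{AR} and from lattice knots \cite{JR}. We use it to interleave the hyperplanes of two walks until neither sees the other, and a random shift shows that this can be done with few extra steps. The cutting procedure of \cite{HW} and Hammersley's pairing of walks with opposite displacements \cite{Ham} also enter the proof.

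\smallskip
\noindent
\textbf{Outline:} Section \ref{Stretching} introduces stretching and prepares the ends of a walk for being joined. The concatenation theorem is proved in Section \ref{Concatenation} and applied to enumeration in Section \ref{Enumeration}. Section \ref{Random} treats the size of random PPs and contains a short proof that the two growth rates differ for $d=2.$

\section{Stretching and free ends}\label{Stretching}
In Sections \ref{Stretching}--\ref{Enumeration} we assume $d\ge3.$ Constants, including those in $O(\cdot),$ depend only on $d.$ The unit vectors are $\e_1,\ldots,\e_d,$ and $\|\cdot\|$ is the $\ell^1$-norm. Walks have at least one step, and in the constructions they may start anywhere. The \emph{word} of a walk is the sequence of its steps, and its \emph{displacement} is their sum. A walk \emph{contains} the walks $\omega^1,\ldots,\omega^k$ if the concatenation of their words arises from its word by deleting letters. A walk is \emph{monotone} if each coordinate is a monotone function of time. Monotone walks are prudent.

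An \emph{$i$-plane} is a hyperplane on which the $i$th coordinate has a fixed integer value, its \emph{level}. The slab between two consecutive $i$-planes is an \emph{$i$-gap}, and the \emph{load} of a gap is the number of edges crossing it. The \emph{line of an edge} is the straight line through that edge. We use two simple facts throughout.
\begin{itemize}
\item[(A)] If the line of an edge meets the intersection of an $i$-plane and an $l$-plane, $i\ne l,$ then the edge lies in one of these two planes.
\item[(B)] If there are $n$ edges in total, then among any $R$ distinct $i$-gaps there is one of load at most $n/R.$ A gap adjacent to a plane with at most $R$ vertices has load at most $R.$
\end{itemize}
A \emph{stretching} is a map $\phi(x)=(\phi_1(x_1),\ldots,\phi_d(x_d)),$ where each $\phi_i:\Z\to\Z$ is strictly increasing. The walk $\phi(\omega)$ runs through $\phi(\omega_0),\ldots,\phi(\omega_n)$ along straight segments. It contains $\omega.$

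\begin{lemma}\label{stretch}
If $\omega$ is prudent, then so is $\phi(\omega).$ If no line of an edge of $\omega$ passes through a vertex of a second walk $\omega',$ then the same is true of $\phi(\omega)$ and $\phi(\omega').$
\end{lemma}
\begin{proof}
Let $\ell$ be a lattice line parallel to $\e_j,$ and let $y$ be a vertex of $\phi(\omega')$ on the line through $\phi(\ell).$ If $y$ is interior to the image of an edge parallel to $\e_k,$ then $y_k\notin\phi_k(\Z),$ which forces $k=j.$ So $y$ is the image of a vertex of $\omega'$ on $\ell,$ or is interior to the image of an edge of $\omega'$ contained in $\ell.$ This gives the second assertion.

For the first, let $\ell$ be the line of the $t$th step of $\omega$ and take $\omega'=(\omega_0,\ldots,\omega_{t-1}).$ If $y$ lay ahead of $\phi(\omega_{t-1}),$ then some vertex of $\omega'$ would lie on $\ell$ ahead of $\omega_{t-1},$ contrary to prudence.
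\end{proof}

To \emph{insert a plane} into a gap means to widen this gap by one unit, for all walks under consideration. The number of added steps is the load of the gap. The new plane is \emph{empty}, which means that it contains no edge and no endpoint of a walk. Walks may still pass through it transversally.

\smallskip
Consider one or two PWs and let $v$ be an endpoint of one of them. The \emph{tail} of $v$ is the maximal straight piece of that walk at $v.$ For $i\ne l$ we call $v$ \emph{$(i,l)$-free} if its tail is parallel to $\e_l,$ and the $i$-plane and the $l$-plane through $v$ contain no edges other than those of the tail and no endpoints other than $v.$ These are the \emph{reserved planes} of $v,$ and $P(v)$ denotes their intersection. We call $v$ \emph{free} if it is $(1,2)$-free or $(2,1)$-free. Stretchings preserve these properties, as well as the emptiness of planes. To \emph{prolong} a walk at $v$ means to append steps if $v$ is terminal, and to prepend steps if $v$ is initial.

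\begin{lemma}\label{free}
\begin{enumerate}
\item If $v$ is $(i,l)$-free, then lines of edges meet $P(v)$ only in $v.$ In particular, prolonging at $v$ by a monotone path in $P(v)$ preserves prudence.
\item If $v$ is $(i,l)$-free and $m\notin\{i,l\},$ then prolonging at $v$ parallel to $\e_m$ up to an empty $m$-plane gives an $(l,m)$-free endpoint. The freeness of other endpoints is retained.
\item Let a line parallel to $\e_1$ lie in an empty $3$-plane, and in a $2$-plane which is empty or passes through a free endpoint. Then it meets no line of an edge. The same holds with $1$ and $2$ exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
By (A), the only line of an edge meeting $P(v)$ is the line of the tail, and it meets $P(v)$ only in $v.$ Hence $P(v)$ contains no other vertex, and the first assertion follows.

In the second assertion, the $l$-plane through $v$ contained no edge before, so it now contains only the new tail. Every plane containing a new edge or the new endpoint either passes through $v$ or was empty. Such a plane is not reserved for another endpoint.

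In the third assertion, an edge whose line meets the given line lies in one of the two planes, by (A). It therefore belongs to the tail of a free endpoint and is parallel to $\e_1$ or $\e_2.$ But then it lies in the empty $3$-plane, a contradiction.
\end{proof}

A plane \emph{supports} a walk if the walk meets it and stays weakly on one side of it. A vertex of $\omega$ is \emph{$R$-accessible} if it lies in two different planes, each of which either supports $\omega$ or contains at most $R$ vertices of $\omega.$

\begin{lemma}\label{antenna}
Let $R\ge\sqrt n$ be an integer, and let $\omega$ be an $n$-step PW whose endpoints are $R$-accessible. Then $\omega$ is contained in a PW with free endpoints and $n+O(R)$ steps.
\end{lemma}
\begin{proof}
We begin at the terminal vertex $p.$ We claim that there are a direction $\pm\e_j$ in which no vertex lies ahead of $p,$ an index $k\ne j,$ and a gap among the first $2R$ gaps in this direction, such that the gap has load at most $R$ and no edge crossing it lies in the $k$-plane through $p.$

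If a plane through $p$ supports $\omega,$ take the outward direction, the first gap and any $k\ne j.$ Otherwise two planes through $p$ contain at most $R$ vertices. Let $\pm\e_j$ be the last step, and choose $k\ne j$ so that the $k$-plane through $p$ is one of these two. Edges in this plane cross at most $R$ of the first $2R$ gaps. By (B), one of the other gaps has load at most $n/R\le R.$ This proves the claim.

Prolong the walk straight across the gap, insert a plane into the gap, and delete the last step. By Lemma \ref{stretch} we get a PW ending at a vertex $u$ of the new plane. All other vertices in this plane are midpoints of stretched edges, so their $k$th coordinate differs from that of $u.$ Choose $l\notin\{j,k\}.$ The line through $u$ parallel to $\e_l$ contains no other vertex. We may thus repeat the operation in the direction $\e_l,$ using a gap of load $O(R)$ among the first $R$ gaps. The terminal vertex is now $(j,l)$-free, and $O(R)$ steps have been added.

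\smallskip
We turn to the initial vertex $q.$ For some $i\ne m,$ it is adjacent in $\omega$ to an $i$-gap and an $m$-gap which have load at most $R$ and are not crossed by the first edge. In the present walk the same holds with loads $O(R).$ Insert a plane into both gaps. Let $r$ be the neighbour of $q$ in the new $i$-plane, let $r'$ be the neighbour of $r$ in the new $m$-plane, and prepend $r'\to r\to q.$

By (A), no old ray contains $r'.$ An old ray containing $r$ is parallel to $\e_i,$ because the $i$-plane through $r$ was empty. It then contains $q$ as well, unless it belongs to the step $q\to r.$ The former is excluded by prudence and the latter by the choice of the gap. So the new walk is prudent, and $r'$ is $(i,m)$-free. Every plane containing a new edge or $r'$ either passes through $q$ or was empty, so the terminal vertex is still $(j,l)$-free.

\smallskip
It remains to adjust the indices. By (B), one application of Lemma \ref{free}(2), including the insertion of the required empty plane, costs $O(R)$ steps. One application brings the second index of an endpoint into $\{1,2\},$ if it is not there yet. At most one more makes the endpoint free.
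\end{proof}

The endpoints of a PW need not be $R$-accessible for any $R$ much smaller than $n,$ as happens for walks in a narrow tube. We therefore cut the walk first.

\begin{lemma}\label{cutting}
Let $T\ge1$ be an integer. Every $n$-step PW can be cut into $O\left(T^{d+1}\right)$ pieces such that all pieces but at most one have $T^{d-1}$-accessible endpoints, and the exceptional piece has $(n+1)/T$-accessible endpoints. Accessibility refers to each piece on its own.
\end{lemma}
\begin{proof}
Call a plane \emph{crowded} if it contains more than $(n+1)/T$ vertices. There are fewer than $T$ crowded $i$-planes for each $i.$ The \emph{rank} of a vertex is the number of uncrowded planes through it. At most $T^d$ vertices have rank $0.$

If there are at least two vertices of rank $\ge2,$ the exceptional piece runs from the first to the last of them. Outside this piece, each step with an endpoint of rank $\ne1$ becomes a piece of its own. There are at most $2T^d+2$ such steps, and every plane through an endpoint of a single step supports it.

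The remaining steps form $O\left(T^d\right)$ runs in which all vertices have rank $1.$ A step changes only one coordinate, so the uncrowded planes along a run are all $i$-planes for the same $i.$ Each other coordinate takes fewer than $T$ values on the run. Hence every $i$-plane contains at most $T^{d-1}$ vertices of the run.

Fix $j\ne i$ and cut the run as in \cite{HW}. First cut at a vertex of maximal $j$th coordinate. Proceeding from there towards either end, cut at the farthest vertex of minimal $j$th coordinate in the part that remains, then at the farthest vertex of maximal $j$th coordinate in the part that still remains, and so on. From the second piece onwards, the extents in direction $j$ strictly decrease. So the run falls into at most $2T$ pieces, and the endpoints of each lie in $j$-planes supporting it. Together with the bound on the $i$-planes, this makes them $T^{d-1}$-accessible.
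\end{proof}

\section{Concatenation by interleaving planes}\label{Concatenation}
The following theorem is the source of all our estimates for $d\ge3.$ Its proof occupies the rest of the section.

\begin{theorem}\label{glue}
Let $d\ge3$ and $\delta=1/(3d).$ There is a constant $C_0\ge1$ with the following property. Let $\omega^1,\ldots,\omega^k$ be PWs with $n$ steps in total and total displacement $\Delta.$ Let $x\in\Z^d\setminus\{0\},$ and let $N\equiv\|x\|\pmod 2$ satisfy
\begin{equation}\label{condition}
N\ge n+\|x-\Delta\|+C_0\,k^{\delta}n^{1-\delta}.
\end{equation}
Then some $N$-step PW from $0$ to $x$ contains $\omega^1,\ldots,\omega^k.$
\end{theorem}

\noindent
\textbf{Remark.} Moving two walks so far apart that their projections become disjoint may cost a linear number of steps. We therefore let the projections cross, and make the crossings harmless.

\begin{lemma}\label{separate}
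Let $\alpha$ and $\beta$ be PWs with $n$ steps in total, each having free endpoints when considered on its own. There are stretchings $\phi$ and $\psi$ such that $\alpha'=\phi(\alpha)$ and $\beta'=\psi(\beta)$ have the following properties.
\begin{enumerate}
\item No line of an edge of one walk passes through a vertex of the other.
\item All four endpoints are free when $\alpha'$ and $\beta'$ are considered together.
\item The two walks have $n+O\left(n^{4/5}\right)$ steps in total, and the terminal vertex of $\alpha'$ is at distance $O\left(n^{4/5}\right)$ from the initial vertex of $\beta'.$
\end{enumerate}
\end{lemma}
\begin{proof}
Call a plane \emph{heavy} for $\alpha$ if it contains an endpoint of $\alpha$ or more than $n^{2/5}$ vertices of $\alpha,$ and \emph{light} otherwise. Define the same for $\beta.$ Each walk has $O\left(n^{3/5}\right)$ heavy planes.

Fix $i.$ Group the $i$-planes into blocks, each consisting of a light plane for $\alpha$ and the maximal, possibly void, run of heavy planes directly above it. Number the blocks $A_r,$ $r\in\Z,$ in increasing order, with the terminal vertex of $\alpha$ in $A_0.$ Define blocks $B_r$ for $\beta$ likewise, with its initial vertex in $B_0.$

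Put $R=\left\lceil n^{4/5}\right\rceil$ and choose $h_1,\ldots,h_d$ independently and uniformly from $\{1,\ldots,R\}.$ We define $\phi_i$ and $\psi_i$ by filling $\Z$ with consecutive intervals, called \emph{slots}. Slot $r$ receives, in this order,
\begin{itemize}
\item the light planes of $A_r$ and $B_{r+h_i},$
\item the heavy planes of $A_r,$ each on its own level,
\item the heavy planes of $B_{r+h_i},$ each on its own level.
\end{itemize}
The two light planes share one level, unless the slot is \emph{split}. In a split slot they take two consecutive levels, the plane of $A_r$ first.

A \emph{conflict} is a triple $(j,a,b),$ with $a$ a vertex of $\alpha$ and $b$ a vertex of $\beta,$ such that for every $i\ne j$ the $i$-planes through $a$ and $b$ go to the same slot. For each conflict we split these $d-1$ slots. No other slot is split.

\smallskip
We check the first property. Suppose that the line of an edge of $\beta',$ parallel to $\e_j,$ passes through a vertex $y$ of $\alpha'.$ Then some vertex $b$ of $\beta$ has $y_i=\psi_i(b_i)$ for all $i\ne j.$ The point $y$ lies on the image of an edge of $\alpha,$ parallel to $\e_k$ say, and both endpoints $a$ of this edge have $y_i=\phi_i(a_i)$ for $i\ne k.$ The slot containing $y_k$ is an interval which meets $\phi_k(\Z).$ It therefore contains $\phi_k(a_k)$ for one of the two endpoints $a,$ and for this endpoint $(j,a,b)$ is a conflict. Since $d\ge3,$ there is an $i\notin\{j,k\}.$ We get $\phi_i(a_i)=y_i=\psi_i(b_i),$ which is impossible in a split slot. The same argument applies with the walks exchanged.

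The second property holds because reserved planes are heavy. Their images are not images of planes of the other walk, and so contain none of its edges or endpoints.

\smallskip
We now count the added steps. A heavy plane of $A_r$ widens, for $\beta,$ the gap above the light plane of $B_{r+h_i}$ by one unit. A heavy plane of $B_r$ widens, for $\alpha,$ the gap below the light plane of $A_{r-h_i+1}$ by one unit. In either case the gap is uniformly distributed over $R$ distinct gaps, so its expected load is at most $n/R.$ The expected cost of all heavy planes is thus
\[
O\left(n^{3/5}\cdot n/R\right)=O\left(n^{4/5}\right).
\]
Splitting a slot widens in addition one gap of each walk. Both are adjacent to light planes, so this costs at most $2n^{2/5}$ steps, by (B). A given triple is a conflict with probability at most $R^{-(d-1)}\le R^{-2}.$ The expected cost of all splittings is therefore
\[
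O\left(n^{2/5}\cdot n^2/R^2\right)=O\left(n^{4/5}\right).
\]
Fix $h_1,\ldots,h_d$ for which the total cost is at most its expectation. In coordinate $i,$ the two vertices in the third property lie in the slots $0$ and $-h_i.$ Their distance is hence $O\left(R+n^{3/5}\right).$
\end{proof}

\begin{lemma}\label{join}
Any $k$ PWs, each with free endpoints, which have $n$ steps in total are contained in a PW with free endpoints and $n+O\left(k^{1/5}n^{4/5}\right)$ steps.
\end{lemma}
\begin{proof}
Let first $k=2,$ and apply Lemma \ref{separate}. For each $i\ge3$ insert an $i$-plane within distance $O(\sqrt n)$ of the terminal vertex of $\alpha'.$ By (B) this can be done with $O(\sqrt n)$ extra steps, and by Lemma \ref{stretch} the three properties persist. Let $c=(c_3,\ldots,c_d)$ be the levels of these planes. Let $p$ be the terminal vertex of $\alpha'$ and $q$ the initial vertex of $\beta'.$ Freeness gives $p_1\ne q_1$ and $p_2\ne q_2.$ We connect the two walks by the path
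\[
\gamma:\quad p\leadsto(p_1,p_2,c)\to(q_1,p_2,c)\to(q_1,q_2,c)\leadsto q.
\]
Here $\to$ is a straight segment, and $\leadsto$ is a monotone path in $P(p)$ or $P(q).$

The lines of the edges in each of the four parts of $\gamma$ meet the earlier parts at most in the point where that part begins. So $\gamma$ is prudent. By Lemma \ref{free}(1) and (3), the lines of its edges contain no vertex of $\alpha'$ other than $p,$ and the lines of the edges of $\beta'$ contain no interior vertex of $\gamma.$ Together with the first property in Lemma \ref{separate}, this shows that the joined walk is prudent. Every $1$-plane or $2$-plane containing an edge of $\gamma$ passes through $p$ or $q,$ so the two outer endpoints stay free. We have added $O\left(n^{4/5}\right)$ steps.

\smallskip
For general $k$ we join neighbours one pair at a time. Suppose that $j\ge2$ walks with $n_j$ steps in total are left. Two consecutive ones have at most $4n_j/j$ steps together, and joining them gives $n_{j-1}\le n_j+O\left((n_j/j)^{4/5}\right).$ By concavity,
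\[
n_{j-1}^{1/5}\le n_j^{1/5}+O\left(j^{-4/5}\right).
\]
Summation yields $n_1^{1/5}\le n^{1/5}+O\left(k^{1/5}\right).$ Since $k\le n,$ the assertion follows on taking fifth powers.
\end{proof}

The last lemma adjusts the endpoint and the length.

\begin{lemma}\label{endpoint}
There is a constant $C$ such that the following holds. Let $\omega$ be an $n$-step PW with free endpoints and displacement $\Delta,$ and let $x\in\Z^d$ have $x_1>0.$ If $N\equiv\|x\|\pmod2$ and $N\ge n+\|x-\Delta\|+C\sqrt n,$ then $\omega$ is contained in an $N$-step PW with displacement $x.$
\end{lemma}
\begin{proof}
Write $q$ and $p$ for the initial and terminal vertex, also after stretching. For each $i\ne2$ we create empty $i$-planes at levels $a_i$ and $b_i=a_i+x_i,$ with $0<a_i-q_i=O(\sqrt n).$ If $x_i=0,$ one plane suffices. Otherwise we insert two planes, into gaps whose positions differ by $|x_i|-1$ (into the same gap if $|x_i|=1$). Slide this pair of gaps so that the one intended for $a_i$ runs through the first $\lceil\sqrt n\,\rceil$ gaps above $q.$ In some position the two loads add up to at most $2\sqrt n.$ So the insertions cost $O(\sqrt n)$ steps, and afterwards $p-q=\Delta+O(1).$

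By freeness $p_2\ne q_2.$ Reflecting the second coordinate if necessary, we assume $p_2<q_2.$ Put $a=(a_3,\ldots,a_d)$ and $b=(b_3,\ldots,b_d).$ For an integer $t$ with $t>q_2$ and $t+x_2>p_2,$ prepend and append the monotone paths
\begin{gather*}
(a_1,t,a)\to(a_1,q_2,a)\to(q_1,q_2,a)\leadsto q,\\
p\leadsto(p_1,p_2,b)\to(b_1,p_2,b)\to(b_1,t+x_2,b).
\end{gather*}
The resulting walk has displacement $x.$ By Lemma \ref{free}(1) and (3), no old ray contains a prepended vertex, and no appended ray contains an old vertex. To compare the two new paths, project onto the first two coordinates. The first path projects into $[q_1,a_1]\times[q_2,\infty).$ The lines of the edges of the second path have second coordinate $p_2<q_2$ or first coordinate $b_1>a_1,$ so they miss the first path. Hence the walk is prudent.

For the least admissible $t,$ the two segments parallel to $\e_2$ have total length $|x_2-\Delta_2|+2.$ For $i\ne2$ we have $|b_i-p_i|\le|x_i-\Delta_i|+O(\sqrt n).$ So the walk has at most $n+\|x-\Delta\|+O(\sqrt n)$ steps, and this number has the parity of $\|x\|.$ Increasing $t$ by one adds two steps.
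\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Consider first a single PW with $m$ steps, and apply Lemma \ref{cutting} with $T=\left\lceil m^\delta\right\rceil.$ The number of pieces is
\[
K=O\left(m^{(d+1)\delta}\right)=O\left(m^{1-5\delta}\right),
\]
since $d+6\le3d.$ By Lemma \ref{antenna} and the Cauchy--Schwarz inequality, giving free endpoints to all pieces costs
\[
O\left(m/T+KT^{d-1}+\sqrt{Km}\right)=O\left(m^{1-\delta}\right)
\]
steps, where we used $KT^{d-1}=O\left(T^{2d}\right)=O\left(m^{2/3}\right).$ Joining the pieces by Lemma \ref{join} costs a further $O\left(K^{1/5}m^{4/5}\right)=O\left(m^{1-\delta}\right)$ steps. So every $m$-step PW is contained in a PW with free endpoints and $m+O\left(m^{1-\delta}\right)$ steps.

Apply this to each of $\omega^1,\ldots,\omega^k.$ By concavity the total cost is $O\left(k^\delta n^{1-\delta}\right).$ Joining the resulting walks costs $O\left(k^{1/5}n^{4/5}\right),$ which obeys the same bound because $k\le n.$ The displacement has changed by at most the number of added steps. By lattice symmetry we may assume from the start that $x_1>0,$ and Lemma \ref{endpoint} completes the proof.
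\end{proof}

\section{Asymptotic enumeration}\label{Enumeration}
A word of length $N$ has at most $\binom Nn$ subsequences of length $n.$ So if $n=n_1+\cdots+n_k$ and $\Delta=y^1+\cdots+y^k,$ and if $x$ and $N$ are as in Theorem \ref{glue}, then
\begin{equation}\label{count}
c_{n_1}\left(y^1\right)\cdots c_{n_k}\left(y^k\right)\le\binom Nn\,c_N(x).
\end{equation}
This inequality gives our main result.

\begin{theorem}\label{main}
Let $d\ge3$ and $\delta=1/(3d).$ There is a constant $C$ such that for all large $n$
\begin{equation}\label{upper}
\mu^n\le c_n\le\mu^n\exp\left(Cn^{1-\delta}\log n\right),
\end{equation}
and, for all $x$ with $0<\|x\|\le n/2$ and $\|x\|\equiv n\pmod2,$
\begin{equation}\label{lower}
c_n(x)\ge\mu^n\exp\left(-C\left(\|x\|+n^{1-\delta}\right)\log n\right).
\end{equation}
In particular, the number of prudent polygons of even perimeter $n$ is
\[
p_n=\mu^n\exp\left(O\left(n^{1-\delta}\log n\right)\right),
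\]
and prudent polygons and prudent walks have the same exponential growth rate.
\end{theorem}
\begin{proof}
For every $m\ge1$ there is a point $y$ with
\[
c_m(y)=c_m(-y)\ge c_m(2m+1)^{-d}.
\]
Apply \eqref{count} to $2k$ walks of length $m,$ with displacements alternately $y$ and $-y,$ and to $x=\e_1.$ We may take $N=2km+r$ with $2kC_0m^{1-\delta}\le r\le2kC_0m^{1-\delta}+3.$ Since $\binom Nr\le(eN/r)^r$ and $N/r\le1+m^\delta,$ we find
\[
\left(c_m(2m+1)^{-d}\right)^{2k}\le\left(e\left(1+m^\delta\right)\right)^rc_{2km+r}.
\]
Take $2k$th roots and let $k\to\infty.$ This gives
\[
c_m\le(2m+1)^d\,\mu^m\left(e\mu\left(1+m^\delta\right)\right)^{C_0m^{1-\delta}},
\]
which proves \eqref{upper}.

For \eqref{lower}, put $m=\left\lfloor(n-\|x\|)/2-C_0n^{1-\delta}\right\rfloor,$ which is positive for large $n.$ Two walks of length $m$ with displacements $y$ and $-y$ satisfy \eqref{condition} with target length $n.$ Hence
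\[
c_n(x)\ge\binom n{2m}^{-1}c_m(y)\,c_m(-y)\ge n^{-(n-2m)}(2m+1)^{-2d}\mu^{2m}.
\]
As $n-2m\le\|x\|+2C_0n^{1-\delta}+2,$ we obtain \eqref{lower}. Finally, $p_n=2d\,c_{n-1}(\e_1)\le c_{n-1}.$
\end{proof}

\noindent
\textbf{Remark.} \textit{i)} On the cubic lattice the error exponent is $1-\delta=8/9.$ The theorem says that the half-perimeter generating function of PPs has radius of convergence $\mu^{-2}.$ This is the hypothesis behind the biased estimate of the polygon exponent in \cite{GGJD}.\\
\textit{ii)} For very large $d$ the lace expansion \cite{HTT} describes PWs much more precisely. It needs a small parameter, which is not available on the cubic lattice.

\smallskip
Endpoints at linear distance can be treated too. For walks with short-range self-interaction, large deviation statements of this kind are known, see \cite{IV}.

\begin{theorem}\label{ldp}
Let $d\ge3.$ There is a concave function $s$ on $\left\{v\in\mathbb{R}^d:\|v\|<1\right\},$ with maximum $s(0)=\log\mu,$ such that
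\[
\lim_{N\to\infty}\frac1N\log c_N\left(x^N\right)=s(v)
\]
whenever the lattice points $x^N\ne0$ satisfy $\left\|x^N\right\|\equiv N\pmod2$ and $x^N/N\to v.$
\end{theorem}
\begin{proof}
Define $s(v)$ as the supremum of $\limsup\frac1N\log c_N\left(x^N\right)$ over all such sequences. Theorem \ref{glue}, applied to a single step, gives $c_N\left(x^N\right)\ge1$ for large $N.$ So $0\le s\le\log\mu.$ Let $v=\lambda u+(1-\lambda)u'$ with $\|u\|,\|u'\|<1$ and $0\le\lambda\le1.$ We show that every sequence as above satisfies
\begin{equation}\label{concave}
\liminf_{N\to\infty}\frac1N\log c_N\left(x^N\right)\ge\lambda s(u)+(1-\lambda)s(u').
\end{equation}
The case $u=u'=v$ gives the existence of the limit, and the general case then gives concavity. The value $s(0)$ follows from \eqref{lower}.

Fix $0<\eta<1,$ and then $\varepsilon>0$ with $\varepsilon+C_0\varepsilon^\delta<\eta(1-\|v\|).$ Choose $m>1/\varepsilon$ and $y$ with $\|y/m-u\|<\varepsilon$ and $c_m(y)\ge e^{m(s(u)-\varepsilon)}.$ Choose $m'$ and $y'$ for $u'$ in the same way. Take $\lfloor(1-\eta)\lambda N/m\rfloor$ walks of length $m$ and displacement $y,$ and $\lfloor(1-\eta)(1-\lambda)N/m'\rfloor$ walks of length $m'$ and displacement $y'.$ These are $k\le\varepsilon N$ walks with $n=(1-\eta+o(1))N$ steps in total, and
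\[
\left\|x^N-\Delta\right\|\le(\eta\|v\|+\varepsilon+o(1))N.
\]
So \eqref{condition} holds for large $N.$ By \eqref{count} and $\binom Nr\le(eN/r)^r,$ the left side of \eqref{concave} is at least
\[
(1-\eta)\left(\lambda s(u)+(1-\lambda)s(u')-\varepsilon\right)-\eta\log(e/\eta).
\]
Let $\varepsilon\to0$ and then $\eta\to0.$
\end{proof}

\section{Random prudent polygons}\label{Random}
By Theorem \ref{main}, a property which is exponentially rare among PWs is also exponentially rare among PPs, provided that $d\ge3.$ We apply this to the diameter. The estimate we need holds for all $d\ge2.$ It comes from a comparison with the \emph{kinetic} prudent walk \cite{BFV,TD}, which chooses each step uniformly among the admissible ones. The planar form of its weights is given in \cite{PST}.

\begin{lemma}\label{kinetic}
Let $d\ge2.$ Denote by $r(\omega)$ the number of axis-parallel lattice lines which meet $\omega$ but miss its initial vertex. At most $2d^n(1+1/d)^K$ of the $n$-step PWs from the origin have $r(\omega)\le K.$
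\end{lemma}
\begin{proof}
For $t\ge1,$ let $r_t$ count the lines which are met for the first time at $\omega_t.$ The line of the $t$th step is not among them. A line through $\omega_t$ which was met earlier offers at most one admissible step, so there are at most $d+r_t\le d(1+1/d)^{r_t}$ admissible steps. There is always one, namely the step straight ahead. Hence the kinetic walk follows a given $\omega$ with $r(\omega)\le K$ with probability at least $(2d)^{-1}d^{-(n-1)}(1+1/d)^{-K}.$ These probabilities add up to at most one.
\end{proof}

\begin{coro}\label{size}
Let $d\ge3.$ There is an $\varepsilon>0$ such that, for large even $n,$ a uniformly random PP of perimeter $n$ has diameter at least $\varepsilon n^{1/(d-1)}$ with probability at least $1-e^{-\varepsilon n}.$ The same holds for a uniformly random $n$-step PW, for all large $n.$
\end{coro}
\begin{proof}
Walks with steps $\e_1,\ldots,\e_{d-1},\pm\e_d$ and no immediate reversals are prudent. Their growth rate is the positive root of $\lambda^2-d\lambda-(d-1),$ so $\mu>d.$ A walk of diameter $D$ has $r(\omega)\le d(D+1)^{d-1}.$ If $\varepsilon$ is small, Lemma \ref{kinetic} thus shows that PWs of diameter below $\varepsilon n^{1/(d-1)}$ have growth rate at most $(d+\mu)/2.$ Compare this with Theorem \ref{main}.
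\end{proof}

The same lemma shows that the hypothesis $d\ge3$ in Theorem \ref{main} is needed.

\begin{prop}\label{plane}
On the square lattice $p_n\le6^{n/2}.$ Hence PPs and PWs on $\Z^d,$ $d\ge2,$ have the same growth rate if and only if $d\ge3.$
\end{prop}
\begin{proof}
In the plane, $r(\omega)$ is the sum of the width and the height of $\omega.$ For a polygon of perimeter $n$ this is at most $n/2.$ Lemma \ref{kinetic} gives $p_n\le2^n(3/2)^{n/2}=6^{n/2}.$ On the other hand, $\sqrt6<2.45,$ while already the two-sided PWs have growth rate $2.48\ldots$ \cite{Bou,Duc}.
\end{proof}

\section{Conclusion}\label{Conclusion}
The gap between the growth rates of prudent polygons and walks, found in \cite{GGJD,Sch}, exists only in two dimensions. The proof of Lemma \ref{separate} shows why. A line in direction $j$ can be kept away from an edge in direction $k$ by separating them in a third coordinate, and the plane has none.

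Our bounds control the exponential scale only. The corrections in Theorem \ref{main} are expected to be powers of $n,$ and we do not determine the exponents estimated in \cite{GGJD}. On the cubic lattice, Corollary \ref{size} gives the lower bound $1/2$ for the diameter exponent, whereas series data suggest a size exponent near $0.76.$

We also leave open whether PWs are sub-ballistic for all $d\ge3,$ as SAWs are \cite{DH}. Theorem \ref{ldp} shows that $s$ attains its maximum at the origin. What remains to be shown is that it does so nowhere else.

\end{document}
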